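\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\ts}{\textsc{TS-reconfiguration}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}

\title{A polynomial kernel for Token Sliding\\ in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}

\maketitle

\begin{abstract}
Place $k$ tokens on an independent set of a graph. The Token Sliding (TS) reconfiguration problem asks whether they can be brought to a second independent set by moving them along edges, one at a time, without two tokens ever becoming adjacent. The problem is PSPACE-complete on planar graphs. Bartier, Bousquet and Mouawad showed that it is FPT there parameterized by $k$, but no polynomial kernel was known.

We give a polynomial kernel for planar graphs, and more generally for $K_{3,t}$-minor-free graphs, a family that covers every class of bounded genus. The exponent does not depend on $t$. We also show that, in contrast with Token Jumping, there is no polynomial kernel on $K_{8,8}$-free graphs unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
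\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether two solutions of the same instance are linked by a chain of small modifications, each of which yields a solution again. Independent sets are among the most studied examples, and the survey~\cite{survey} describes what is known about their parameterized complexity.

All our graphs are finite and simple, and $G=(V,E)$ has $n$ vertices. For $Q\subseteq V$, we write $N(Q)$ for the set of vertices outside $Q$ with a neighbor in $Q$, and $N[Q]=Q\cup N(Q)$. A \emph{configuration} is an independent set, which we picture as a set of tokens.

Two rules for moving a token are standard. Under \emph{Token Jumping} (TJ)~\cite{KMM12} it may go to any free vertex, and under \emph{Token Sliding} (TS)~\cite{HD05} it must go along an edge. In both cases the result has to be a configuration. We write $A\lra B$ when a sequence of slides transforms $A$ into $B$; this is an equivalence relation. We say that $A\lra B$ \emph{inside $W$} when such a sequence exists in $G[W]$. We study the following problem.
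\begin{quote}
\textsc{Token Sliding (TS)-reconfiguration}\\
\textbf{Input:} A graph $G$ and two configurations $I$ and $J$ with $k$ tokens each.\\
\textbf{Output:} YES if and only if $I\lra J$.
\end{quote}

It is PSPACE-complete on planar graphs~\cite{HD05} and on graphs of bounded bandwidth~\cite{W18}. On general graphs it is XL-complete parameterized by $k$~\cite{BGS21}.

\paragraph{Kernels.}
A \emph{kernel} is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded by a function of $k$. It is \emph{polynomial} when this function is a polynomial.

Polynomial kernels are well understood for jumping. Ito, Kami\'nski and Ono~\cite{IKO14} proved that the problem is FPT on planar graphs. Bousquet, Mary and Parreau~\cite{BMP17} obtained a polynomial kernel on $K_{\ell,\ell}$-free graphs (graphs with no $K_{\ell,\ell}$ subgraph) for each fixed $\ell$. Bousquet and Cranston~\cite{BC25} later found a linear kernel on $K_{3,t}$-minor-free graphs.

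Much less is known for sliding. There is a polynomial kernel on bipartite graphs of bounded degree~\cite{girth}, and the problem is FPT on graphs of girth at least five~\cite{girthfive}. The closest earlier result is due to Bartier, Bousquet and Mouawad~\cite{galactic}. They proved that \ts{} is FPT on planar graphs, and noted that their argument adapts to bounded genus. Their rules bound the degree and the diameter of the instance, which does not bound its size by a polynomial. To our knowledge, the existence of a polynomial kernel has remained open even for planar graphs. We settle this question in Sections~\ref{sec:packings} and~\ref{sec:kernel}.

\begin{theorem}\label{thm:kernel}
For every fixed $t\geq 1$, \ts{} has a kernel with $\mathcal{O}(k^{101})$ vertices on $K_{3,t}$-minor-free graphs. The reduced graph is a minor of the input graph.
\end{theorem}

Graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor. So Theorem~\ref{thm:kernel} applies to planar graphs and to the graphs on any fixed surface, and the reduced graph stays on that surface. Exploring all its configurations solves the problem in time $2^{\mathcal{O}(k\log k)}+n^{\mathcal{O}(1)}$.

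Our plan comes from~\cite{BMP17}. There, vertices are grouped into classes by their neighborhood in a set of important vertices. A vertex that sees too much of a large class is made important, which raises the rank of the class, and sparsity prevents this from going on for long. A large class that resists refinement is only a place to store tokens, so it can be shrunk.

For sliding, a storage place is useless unless the tokens can walk to it. We therefore run the refinement on families of disjoint \emph{connected sets} instead of vertices. Excluding $K_{3,t}$ as a minor stops it after two important vertices. It ends with one of two structures, which we call lanes and bundles. Lanes extend the black holes of~\cite{galactic}: they may be adjacent to tokens, and an important vertex may block them entirely. Bundles are a version of the multi-component rule of~\cite{galactic} in which a constant number of types suffices.

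\paragraph{Hardness for biclique-free graphs.}
Since the kernel of~\cite{BMP17} only needs a forbidden subgraph, one may hope for the same with sliding. In Section~\ref{sec:lower} we rule this out.

\begin{theorem}\label{thm:lower}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, \ts{} has no polynomial kernel on $7$-degenerate graphs, and hence none on $K_{8,8}$-free graphs.
\end{theorem}

We do not settle the minor-closed classes that contain every $K_{3,t}$. We return to them at the end of the paper.

\section{Packings in $K_{3,t}$-minor-free graphs}\label{sec:packings}

In this section and the next, $t$ is fixed and $G$ has no $K_{3,t}$ minor. We have preferred short proofs to good exponents. We use the following density bound.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
There is an integer $\gamma=\gamma(t)\geq 1$ such that every $K_{3,t}$-minor-free graph on $N$ vertices has at most $\gamma N$ edges.
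\end{theorem}

Recall also that in a graph with $N$ vertices and average degree at most $d$, the minimum-degree greedy algorithm finds an independent set of size at least $N/(d+1)$.

Let $S\subseteq V$. Its elements are called \emph{hubs}; they play the role of the important vertices of~\cite{BMP17}. A nonempty set $P\subseteq V\setminus S$ is \emph{full} if $G[P]$ is connected and $P$ contains a neighbor of every hub. An \emph{$S$-packing} is a family of pairwise disjoint full sets. Contracting these sets gives the following.

\begin{remark}\label{rem:three}
If $|S|=3$, every $S$-packing has fewer than $t$ sets.
\end{remark}

Fix an integer $\Delta\geq 1$. A vertex $x\notin S$ is \emph{heavy} if there is an $(S\cup\{x\})$-packing of size $\Delta$. When we say that we find a heavy vertex, we mean that we also find such a packing.

The next two lemmas show that, unless a heavy vertex turns up, a packing can be spread out and its sets can be grouped. The first is a form of uniform quasi-wideness (see~\cite{KRS19}) for connected sets.

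\begin{lemma}\label{lem:spread}
Given an $S$-packing of size $N$, we can find in polynomial time either a heavy vertex, or at least $N/(6\gamma^2\Delta)$ sets of the packing that are pairwise at distance at least $3$ in $G-S$.
\end{lemma}

\begin{proof}
Contracting each set and deleting the other vertices gives a minor of $G$, whose average degree is at most $2\gamma$. So we can select $N'\geq N/(3\gamma)$ sets with no edge between any two of them.

Let $X$ be the set of vertices that lie neither in $S$ nor in a selected set, and have a neighbor in a selected set. If some $x\in X$ has neighbors in $\Delta$ selected sets, then $x$ is heavy. Assume that there is no such vertex.

Two selected sets are \emph{in conflict} if they have a common neighbor outside $S$. This neighbor belongs to $X$. Let $e$ be the number of conflicts. Contract each $x\in X$ into one of the selected sets adjacent to it, chosen uniformly at random. Two sets in conflict become adjacent with probability at least $2/\Delta$. The resulting minor on $N'$ vertices always has at most $\gamma N'$ edges, so $2e/\Delta\leq\gamma N'$.

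The conflict graph thus has average degree at most $\gamma\Delta$. The greedy algorithm finds at least $N'/(2\gamma\Delta)$ sets without conflict, and they are pairwise at distance at least $3$ in $G-S$. \qed
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\F$ be an $S$-packing of size $N$ whose sets lie in at most $p$ components of $G-S$, and let $M\geq1$ be an integer. We can find in polynomial time either a heavy vertex, or an $S$-packing of size at least $N/(M\Delta)-p$ each of whose sets contains at least $M$ sets of $\F$.
\end{lemma}

\begin{proof}
In each of these components, take a rooted spanning tree in which every set of $\F$ lying in the component induces a subtree. As long as the current tree contains $M$ sets of $\F$, choose a lowest vertex $v$ whose subtree $T_v$ contains $M$ sets of $\F$. Output $V(T_v)$ and remove $T_v$ from the tree. The output sets are disjoint and full.

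Consider one step. The subtrees of the children of $v$ that contain a set of $\F$ are disjoint, full and adjacent to $v$. If there are $\Delta$ of them, then $v$ is heavy. Otherwise, look at the sets of $\F$ that are contained in the current tree and meet $T_v$. At most one contains $v$, and each of the others lies in the subtree of a child of $v$. So there are at most $1+(\Delta-1)(M-1)\leq M\Delta$ of them.

At the end, each tree contains fewer than $M$ sets of $\F$. Hence the number of steps is at least $(N-pM)/(M\Delta)\geq N/(M\Delta)-p$. \qed
\end{proof}

\section{Polynomial kernel on $K_{3,t}$-minor-free graphs}\label{sec:kernel}

We now prove Theorem~\ref{thm:kernel}. Let $(G,I,J)$ be an instance. With a single token the problem is a connectivity test, so we assume $k\geq2$.

Section~\ref{sec:algo} states two reduction rules and the procedure that looks for a place to apply them. Section~\ref{sec:size} shows that the procedure succeeds on every large graph. Section~\ref{sec:safe} shows that the rules preserve the answer.

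\subsection{The algorithm}\label{sec:algo}

Let $S$ be a set of at most two hubs. The \emph{label} of a vertex $v\notin S$ is $N(v)\cap S$, so there are $2^{|S|}\leq4$ possible labels. A label \emph{occurs} in a set if some vertex of the set has this label. For $Q\subseteq V\setminus S$, put
\[ Q^+=N[Q]\setminus S. \]

We say that $S$ is a \emph{twin pair for $Q$} if $|S|=2$ and no vertex of $Q^+$ has exactly one neighbor in $S$. This case needs care, because two tokens on a twin pair prevent each other from entering $Q$. The set $Q$ is \emph{clear} if the following two conditions hold.
\begin{itemize}
\item $Q^+$ is disjoint from $I\cup J$.
\item If $S$ is a twin pair for $Q$, then $Q^+$ is disjoint from every component of $G-N[S]$ that meets $I\cup J$.
\end{itemize}
Note that the hubs themselves may belong to $I\cup J$.

A \emph{bundle} is a collection of $k+1$ full components of $G-S$ that are disjoint from $I\cup J$ and in which exactly the same labels occur.

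A \emph{lane} is a clear full set $Q$ together with a set $Z\subseteq Q$ such that
\begin{itemize}
\item the vertices of $Z$ are pairwise at distance at least $3$ in $G-S$, and
\item each label that occurs in $Q^+$ is the label of at least $k+2$ vertices of $Z$.
\end{itemize}

\medskip
\noindent\textbf{Rule 1.} Given a bundle, delete one of its components.

\smallskip
\noindent\textbf{Rule 2.} Given a lane $(Q,Z)$, contract any edge of $G[Q]$.
\medskip

Each rule leaves $I$ and $J$ untouched and produces a minor of $G$ with fewer vertices. Define $\Delta_3=t$ and, for $s=2,1,0$,
\[ L_s=2304\,\gamma^4\,k\,\Delta_{s+1}^3, \qquad \Delta_s=20\,kt\,L_s^{2^s}. \]
Then $\Delta_2=\mathcal{O}(k^5)$, $\Delta_1=\mathcal{O}(k^{33})$ and $\Delta_0=\mathcal{O}(k^{101})$. As long as $G$ has at least $\Delta_0$ vertices, the kernel runs Algorithm~\ref{alg} and applies the rule that corresponds to its output.

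\begin{algorithm}[!h]
\caption{Search for a bundle or a lane}\label{alg}
\begin{algorithmic}[1]
\STATE $S:=\varnothing$ and $\F:=\{\{v\}: v\in V\}$
\STATE\label{l:start} $\Delta:=\Delta_{|S|+1}$
\STATE Choose a label $\lambda$ that occurs in at least a quarter of the sets of $\F$
\STATE Keep only these sets in $\F$, and let $\Lambda:=\{\lambda\}$
\LOOP
\STATE\label{l:spread1} Replace $\F$ by the subfamily given by Lemma~\ref{lem:spread}
\IF{the sets of $\F$ meet more than $18k$ components of $G-S$}
\STATE\label{l:bundle} Return a bundle
\ENDIF
\STATE\label{l:merge} $\Q:=$ the packing given by Lemma~\ref{lem:merge} for $\F$ and $M=4(k+2)$
\STATE\label{l:spread2} Replace $\Q$ by the subfamily given by Lemma~\ref{lem:spread}
\STATE\label{l:clear} Remove from $\Q$ the sets that are not clear
\IF{for some $Q\in\Q$, every label occurring in $Q^+$ belongs to $\Lambda$}
\STATE\label{l:lane} Return a lane on $Q$
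\ENDIF
\STATE Choose $\lambda\notin\Lambda$ that occurs in $Q^+$ for at least a quarter of the sets $Q\in\Q$
\STATE\label{l:grow} $\F:=\{Q^+ : Q\in\Q \text{ and } \lambda \text{ occurs in } Q^+\}$ and $\Lambda:=\Lambda\cup\{\lambda\}$
\ENDLOOP
\end{algorithmic}
\smallskip
Whenever Lemma~\ref{lem:spread} or~\ref{lem:merge} finds a heavy vertex, add it to $S$, replace $\F$ by the packing of size $\Delta$ that comes with it, and go back to line~\ref{l:start}.
\end{algorithm}

An iteration of the loop is called a \emph{round}. Informally, a round builds large connected sets in which every label of $\Lambda$ occurs many times. If no other label occurs in or next to one of them, that set is a lane. Otherwise we gain a label, and this can happen at most three times.

\subsection{Size of the reduced graph}\label{sec:size}

We first check that line~\ref{l:clear} removes few sets.

\begin{lemma}\label{lem:clear}
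Let $|S|\leq2$, and let $\Q$ be an $S$-packing such that the sets $Q^+$, $Q\in\Q$, are pairwise disjoint. Then at most $2kt$ sets of $\Q$ are not clear.
\end{lemma}

\begin{proof}
At most $2k$ of the sets $Q^+$ meet $I\cup J$. For the second condition, suppose that $S=\{a,b\}$, and let $K$ be one of the at most $2k$ components of $G-N[S]$ that meet $I\cup J$.

Let $Q\in\Q$ be such that $S$ is a twin pair for $Q$ and $Q^+$ meets $K$. The set $Q^+$ is connected and contains a neighbor of $a$, which is not in $K$. So some vertex $w\in Q^+\setminus K$ has a neighbor in $K$. Since $K$ is a component of $G-N[S]$, the vertex $w$ has a neighbor in $S$. It is therefore adjacent to both $a$ and $b$.

If there were $t$ such sets $Q$, their vertices $w$ would form a $K_{3,t}$ minor with $a$, $b$ and $K$. So at most $2k+2k(t-1)=2kt$ sets are not clear. \qed
\end{proof}

\begin{lemma}\label{lem:find}
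If $G$ has at least $\Delta_0$ vertices, Algorithm~\ref{alg} returns a bundle or a lane.
\end{lemma}

\begin{proof}
Each time line~\ref{l:start} is reached, $\F$ is an $S$-packing of size at least $\Delta_{|S|}$. Since $\Delta_3=t$, Remark~\ref{rem:three} shows that $S$ never gets a third hub. Consider the last time line~\ref{l:start} is reached. From then on $S$ is fixed and no heavy vertex is found. Put $s=|S|$ and $L=L_s$.

At the beginning of each round, $\F$ is an $S$-packing and every label of $\Lambda$ occurs in every set of $\F$. This holds for the first round. It is preserved by line~\ref{l:grow}: after line~\ref{l:spread2} the sets $Q^+$ are disjoint and full, and each of them contains a set of the previous family $\F$.

The two outputs are correct. At line~\ref{l:bundle}, more than $18k$ components of $G-S$ are full, and more than $16k$ of them avoid $I\cup J$. There are at most $16$ sets of labels, so $k+1$ of these components form a bundle. At line~\ref{l:lane}, the set $Q$ is clear and full. It contains $4(k+2)$ sets of $\F$, which are pairwise at distance at least $3$ in $G-S$ by line~\ref{l:spread1}. We assign $k+2$ of them to each label of $\Lambda$ and pick in each a vertex with that label. These vertices form the set $Z$.

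It remains to see that the families do not run out. Suppose that a round starts with $N\geq5ktL$ sets and does not return a bundle. We have $4(k+2)\leq8k$. By Lemmas~\ref{lem:spread}, \ref{lem:merge} and~\ref{lem:clear}, the size of $\Q$ after line~\ref{l:clear} is at least
\[ \frac{N}{6\gamma^2\Delta\cdot 8k\Delta\cdot6\gamma^2\Delta}-18k-2kt\ \geq\ \frac{8N}{L}-20kt\ \geq\ \frac{4N}{L}. \]
So $\Q$ is not empty, and the next round, if any, starts with at least $N/L$ sets.

The first round starts with at least $\Delta_s/4=5ktL^{2^s}$ sets. Hence, for $i\leq2^s$, round $i$ starts with at least $5ktL$ sets and with $|\Lambda|=i$. In round $2^s$ every label belongs to $\Lambda$, so the algorithm returns in this round at the latest. \qed
\end{proof}

\paragraph{Complexity of the algorithm.}
Algorithm~\ref{alg} considers at most three sets $S$ and performs at most four rounds for each of them. Every round takes polynomial time, and fewer than $n$ rules are applied in total. By Lemma~\ref{lem:find}, the final graph has fewer than $\Delta_0=\mathcal{O}(k^{101})$ vertices.

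\subsection{Safety of the rules}\label{sec:safe}

Bundles and lanes share one property: they can take in tokens and give them back. We first isolate this property and show that it determines the answer.

Let $|S|\leq2$, and let $Q\subseteq V\setminus S$ satisfy $S\subseteq N(Q)$. A hub is a \emph{lock} of $Q$ if it is adjacent to every vertex of $Q^+$. We call $Q$ a \emph{reservoir} if it is clear and there are configurations $R_0,\ldots,R_k\subseteq Q$ with $|R_j|=j$ that satisfy the following.
\begin{itemize}
\item[(R1)] Let $x\in N(Q)$ and $0\leq j<k$, where $j=0$ if $x$ is a lock. Then there is a configuration $R$ containing no neighbor of $x$ such that $R_j\lra R$ inside $Q$ and $R\cup\{x\}\lra R_{j+1}$ inside $Q\cup\{x\}$.
\item[(R2)] If $S$ consists of two non-adjacent vertices and is not a twin pair for $Q$, then $S\lra R_2$ inside $Q\cup S$.
\end{itemize}

\begin{lemma}\label{lem:exchange}
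Let $Q$ be a reservoir of $(G,I,J)$ and $Q'$ a reservoir of $(G',I,J)$, with the same set $S$ of hubs. Suppose that $G-Q=G'-Q'$, that $N_G(Q)=N_{G'}(Q')$, that $Q$ and $Q'$ have the same locks, and that $S$ is a twin pair for both or for neither. Then $I\lra J$ in $G$ if and only if $I\lra J$ in $G'$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to turn a sequence of slides $I=C_0,\ldots,C_m=J$ in $G$ into a sequence in $G'$. Below, $N[Q]$ and $Q^+$ are taken in $G$, while the sets $R_j$ are those of $Q'$. For a configuration $C$ of $G$ with $k$ tokens, put
\[ \psi(C)=(C\setminus N[Q])\cup R_j, \qquad\text{where } j=|C\cap N[Q]|. \]
In $G'$, no vertex of $C\setminus N[Q]$ has a neighbor in $Q'$. So $\psi(C)$ is a configuration of $G'$, and the tokens of $C\setminus N[Q]$ never obstruct a slide inside $Q'$. We will use the following fact.
\begin{itemize}
\item[$(*)$] Suppose that $C\cap Q^+=\varnothing$ and that $S$ is not a twin pair contained in $C$. Then $C\lra\psi(C)$ in $G'$.
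\end{itemize}
Indeed, $C\cap N[Q]\subseteq S$. If this set is empty, then $\psi(C)=C$. If it has one vertex we apply (R1) with $j=0$, and if it has two we apply (R2).

Call $C_i$ \emph{shut} if $S$ is a twin pair contained in $C_i$ and at least one of the following holds:
\begin{itemize}
\item[(a)] both hubs are locks;
\item[(b)] $S\subseteq C_h$ for every $h\leq i$;
\item[(c)] $S\subseteq C_h$ for every $h\geq i$.
\end{itemize}
A shut configuration is disjoint from $Q^+$. In case (a) this follows from independence. In case (b) the tokens on $S$ have not moved, so every other token has stayed in its component of $G-N[S]$, and these components avoid $Q^+$ because $Q$ is clear. Case (c) is symmetric. In particular, a shut configuration is a configuration of $G'$.

Put $D_i=C_i$ if $C_i$ is shut, and $D_i=\psi(C_i)$ otherwise. If $C_0$ is not shut, then $S$ is not a twin pair contained in $C_0$, by (b). Since $Q$ is clear, $(*)$ gives $I\lra D_0$ in $G'$. Likewise $D_m\lra J$. It remains to connect the images of two consecutive configurations $C$ and $C'$, taken in either order. Let $C'$ be obtained from $C$ by sliding a token from $x$ to $y$.

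\smallskip
\emph{Both are shut.} Then both avoid $Q$, and the same slide is valid in $G'$.

\smallskip
\emph{$C$ is shut and $C'$ is not.} If $C'$ contained $S$, it would be shut for the same reason as $C$. So $x\in S$. The vertex $y$ is not a hub, and it is adjacent to $x$ but not to the other hub. As $S$ is a twin pair, $y\notin Q^+$. Thus the slide is valid in $G'$, and $C'$ avoids $Q^+$ and contains only one hub. By $(*)$ we get $C\lra C'\lra\psi(C')$ in $G'$.

\smallskip
\emph{Neither is shut.} If $x,y\in N[Q]$, then $\psi(C)=\psi(C')$. If $x,y\notin N[Q]$, the same slide leads from $\psi(C)$ to $\psi(C')$. So we may assume that $x\notin N[Q]$ and $y\in N[Q]$, and then $y\in N(Q)$. Let $j=|C\cap N[Q]|$, and note that $j<k$.

Suppose first that $y$ is not a lock or that $j=0$. Let $R$ be given by (R1) for $y$ and $j$. Starting from $\psi(C)$, transform $R_j$ into $R$, slide the token from $x$ to $y$, and transform $R\cup\{y\}$ into $R_{j+1}$. All these slides are valid, since $y$ has no neighbor in $R$ and none in $C'$. We arrive at $\psi(C')$.

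Suppose now that $y$ is a lock and $j\geq1$. As $y\in C'$, the configuration $C'$ avoids $Q^+$, and so does $C$. Hence $C$ contains a second hub, and $S\subseteq C'$. If $S$ were a twin pair, both hubs would be locks and $C'$ would be shut. So $S$ is not a twin pair, and $(*)$ gives $\psi(C)\lra C\lra C'\lra\psi(C')$ in $G'$. \qed
\end{proof}\begin{lemma}\label{lem:rule1}
Rule 1 preserves the answer.
\end{lemma}

\begin{proof}
Let $Q$ be the union of $p\geq k$ full components $K_1,\ldots,K_p$ of $G-S$ that avoid $I\cup J$ and in which the same labels occur. We show that $Q$ is a reservoir. We have $N(Q)=S$ and $Q^+=Q$. A component of $G-N[S]$ that meets $Q$ is contained in $Q$, so $Q$ is clear. Fix a vertex $r_i\in K_i$ for each $i$, and let $R_j=\{r_1,\ldots,r_j\}$. Inside $Q$, a token that is alone in its component can reach every vertex of that component.

For (R1), let $x\in S$. If $j\geq1$, then $x$ is not a lock, so each $K_i$ contains a non-neighbor of $x$. Move the $j$ tokens to such vertices to obtain $R$. A token on $x$ can then slide into $K_{j+1}$, after which every token goes to its vertex $r_i$.

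For (R2), some label of size one, say $\{a\}$, occurs in $K_1$. Slide the token of $a$ to a vertex of $K_1$ with this label. Then slide the token of the other hub into $K_2$, and move the two tokens to $r_1$ and $r_2$.

So the union of a bundle is a reservoir both before the deletion ($p=k+1$) and after it ($p=k$). Its labels do not change, and they determine the locks and whether $S$ is a twin pair. Lemma~\ref{lem:exchange} applies. \qed
\end{proof}

For Rule 2 we need a criterion that survives a contraction.

\begin{lemma}\label{lem:criterion}
Let $Q$ be a clear full set. Let $Z\subseteq Q$ be a set of at least $k$ vertices that are pairwise at distance at least $3$ in $G-S$. Suppose that
\begin{itemize}
\item[(i)] every hub that is not a lock has at least $k$ non-neighbors in $Z$, and
\item[(ii)] if $|S|=2$ and $S$ is not a twin pair for $Q$, then two vertices of $Z$ have the same label of size one.
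\end{itemize}
Then $Q$ is a reservoir.
\end{lemma}

\begin{proof}
For $x\in Q^+$, let $P_x$ be a shortest path from $x$ to $Z$ in $G[Q\cup\{x\}]$, and let $z(x)\in Z$ be its end. No other vertex of $Z$ is on $P_x$ or adjacent to it. Indeed, by minimality such a vertex could only be adjacent to one of the last two vertices of $P_x$, and it would then be within distance $2$ of $z(x)$ in $G-S$. So tokens on $Z\setminus\{z(x)\}$ do not obstruct a walk along $P_x$.

For a hub $x$, fix a neighbor $p\in Q$, put $z(x)=z(p)$, and let $P_x$ be the edge $xp$ followed by $P_p$. A walk along this path is not obstructed by tokens on vertices of $Z\setminus\{z(x)\}$ that are non-adjacent to $x$.

We claim that $A\lra B$ inside $Q$ for all $A,B\subseteq Z$ of the same size. Let $H$ be the graph on $Z$ with an edge $z(p)z(q)$ for every edge $pq$ of $G[Q]$ such that $z(p)\neq z(q)$. It is connected, since $G[Q]$ is connected and $z(x)=x$ for $x\in Z$. If $z(p)$ is occupied and $z(q)$ is free, the token can travel from $z(p)$ to $z(q)$ along $P_p$, $pq$ and $P_q$, whichever other vertices of $Z$ are occupied.

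Now take a path of $H$ from some $a\in A\setminus B$ to some $b\in B\setminus A$. Move the last token on this path to $b$, the previous one to the vertex just vacated, and so on. This transforms $A$ into $(A\setminus\{a\})\cup\{b\}$, and the claim follows by induction on $|A\setminus B|$.

Let $R_j$ be any $j$ vertices of $Z$. For (R1), let $R$ consist of $j$ vertices of $Z\setminus\{z(x)\}$ that are not adjacent to $x$. If $x\notin S$, all the vertices of $Z\setminus\{z(x)\}$ qualify. If $x$ is a hub that is not a lock, at least $k-1$ qualify by (i). If $x$ is a lock, then $j=0$. A token on $x$ can follow $P_x$ to $z(x)$, and the claim gives the remaining moves.

For (R2), by (ii) we can write $S=\{a,b\}$ so that two vertices of $Z$ have label $\{a\}$. One of them, say $q$, differs from $z(b)$. Slide the token of $a$ to $q$, move the token of $b$ along $P_b$, and apply the claim. \qed
\end{proof}

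\begin{lemma}\label{lem:rule2}
Rule 2 preserves the answer.
\end{lemma}

\begin{proof}
Let $(Q,Z)$ be a lane. It satisfies the hypotheses of Lemma~\ref{lem:criterion}, so $Q$ is a reservoir. Let $G'$ and $Q'$ be obtained by contracting an edge $uv$ of $G[Q]$. Then $Q'$ is full, $G-Q=G'-Q'$ and $N_G(Q)=N_{G'}(Q')$.

Let $Z'=Z\setminus N[\{u,v\}]$. Each of $N[u]$ and $N[v]$ contains at most one vertex of $Z$, so every label that occurs in $Q^+$ is the label of at least $k$ vertices of $Z'$. The vertices of $Z'$ keep their labels in $G'$. They are not adjacent to the new vertex, so they remain pairwise at distance at least $3$ in $G'-S$.

The label of the new vertex is the union of the labels of $u$ and $v$. Hence a lock of $Q$ is a lock of $Q'$, and a twin pair for $Q$ is a twin pair for $Q'$. Conversely, a hub that is not a lock of $Q$ has $k$ non-neighbors in $Z'$. And if $|S|=2$ and $S$ is not a twin pair for $Q$, then $k\geq2$ vertices of $Z'$ share a label of size one. So the locks and the twin status do not change, and $Z'$ satisfies (i) and (ii) in $G'$.

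Finally, $Q'$ is clear. The first condition is immediate. If $S$ is a twin pair, each component of $G-N[S]$ that meets $I\cup J$ avoids $N[Q]$. The contraction affects neither this component nor its neighbors, so it is a component of $G'-N[S]$ that avoids $N[Q']$. Thus $Q'$ is a reservoir by Lemma~\ref{lem:criterion}, and Lemma~\ref{lem:exchange} applies. \qed
\end{proof}

Lemmas~\ref{lem:find}, \ref{lem:rule1} and~\ref{lem:rule2} prove Theorem~\ref{thm:kernel}.

\section{Biclique-free graphs}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We rely on the following result.

\begin{theorem}[Fortnow and Santhanam~\cite{FS11}, see also~\cite{DvM14}]\label{thm:sat}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time algorithm maps each CNF formula with $r$ variables to an instance of size $r^{\mathcal{O}(1)}$ of some fixed problem, in such a way that the instance is positive exactly when the formula is satisfiable.
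\end{theorem}

Let $\varphi$ be a CNF formula with $r$ variables and $m$ nonempty clauses. We build an instance in which one token has to cross a corridor that checks the clauses, while the other tokens hold a truth assignment.
\begin{itemize}
\item Create a path $a_0a_1b_0b_1$ and an edge $c_0c_1$.
\item For each variable $i$, create two edges $u_i\bar u_i$ and $v_i\bar v_i$ and a clique on $\{w_i,\bar w_i,p_i,q_i\}$. Join $w_i$ to $\bar u_i$ and $\bar v_i$, join $\bar w_i$ to $u_i$ and $v_i$, and add the edges $p_ib_1$ and $q_ic_0$.
\item Create vertices $d_0,\ldots,d_m$. For each literal of clause $j$, create a \emph{literal vertex} adjacent to $d_{j-1}$ and $d_j$. If the literal is the variable $i$, also join it to $\bar u_i$ and $\bar v_i$. If it is the negation of $i$, join it to $u_i$ and $v_i$. The \emph{corridor} $D$ consists of the vertices $d_j$ and the literal vertices. Join all of $D$ to $a_0$, $b_0$ and $c_1$.
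\item Create a vertex $s$ adjacent to $d_0$ and $c_1$, and a vertex $e$ adjacent to $d_m$, $a_0$ and $b_0$.
\end{itemize}
With $W=\{u_i,v_i,w_i: 1\leq i\leq r\}$, let
\[ I=W\cup\{s,a_0,b_0,c_0\} \qquad\text{and}\qquad J=W\cup\{e,a_1,b_1,c_1\}. \]
Both sets are independent and have size $k=3r+4$.

The graph is $7$-degenerate. Indeed, we can delete the literal vertices, then the vertices $d_j$, then the vertices of the variables, then the rest, and each vertex has degree at most $7$ when it is deleted. By Theorem~\ref{thm:sat}, it now suffices to prove the following lemma.

\begin{lemma}\label{lem:sat}
We have $I\lra J$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Say that the variable $i$ is \emph{true} in a configuration if $u_i,v_i,w_i$ are occupied, and \emph{false} if $\bar u_i,\bar v_i,\bar w_i$ are.

Take a satisfying assignment. For each variable $i$ that it sets to false, perform the slides $w_i\to p_i$, $u_i\to\bar u_i$, $v_i\to\bar v_i$ and $p_i\to\bar w_i$. Then slide $b_0\to b_1$ and $a_0\to a_1$. The token on $s$ can now reach $e$ through one true literal of each clause. Slide $c_0\to c_1$, and make every variable true again, using $q_i$ in place of $p_i$. We have reached $J$.

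Conversely, take a sequence from $I$ to $J$, and consider its part before the first move of the token on $c_0$. We call \emph{cells} the cliques $\{b_0,b_1\}$, $\{u_i,\bar u_i\}$, $\{v_i,\bar v_i\}$ and $\{w_i,\bar w_i,p_i,q_i\}$. We claim that during this part each cell keeps its token.

Assume that this is true so far. No token can enter a cell from outside, since the cell is an occupied clique. Apart from the token on $c_0$, exactly two tokens lie outside the cells. They are in $D\cup\{s,e,a_0,a_1\}$, and we call them \emph{free}. There are two cases.
\begin{itemize}
\item If $b_0$ is occupied, then $D\cup\{e,a_1\}$ is empty, so the free tokens are on $s$ and $a_0$. A token leaving the cells would have to go to $D\cup\{e,a_1\}$, and all these vertices are adjacent to $a_0$.
\item If $b_1$ is occupied, then every $p_i$ and $q_i$ is empty, so every variable is true or false. A token leaving the cells would have to go to a literal vertex, which is then adjacent to a second token. Moreover, no token of a variable can move within its cell while $b_1$ is occupied.
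\end{itemize}
This proves the claim.

The token on $c_0$ therefore makes its first move to $c_1$. At that moment $D\cup\{s\}$ is empty, so the free tokens are on $e$ and $a_1$. Consider the last earlier slide into $a_1$. By the claim it comes from $a_0$, and the other free token, being non-adjacent to $a_0$, is then on $s$.

From this slide until the move to $c_1$, the vertex $a_1$ is occupied. So $a_0$ and $b_0$ are empty, $b_1$ is occupied, and the variables keep fixed truth values. Meanwhile the other free token goes from $s$ to $e$ through $D$. It visits a literal vertex of every clause, and each of these literals is true. \qed
\end{proof}

Theorems~\ref{thm:kernel} and~\ref{thm:lower} leave a gap. The search of Section~\ref{sec:size} needs few hubs, and any excluded minor provides that. Our treatment of twin pairs, however, uses the excluded $K_{3,t}$. In larger classes, tokens that block each other on some hubs can leave a long part of a lane open to the other tokens, and Lemmas~\ref{lem:clear} and~\ref{lem:exchange} do not cover this situation.

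\begin{question}
Does \ts{} have a polynomial kernel on every proper minor-closed class?
\end{question}

\end{document}
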